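\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sat}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
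\DeclareMathOperator{\bd}{bd}

\begin{document}

\title[The realization problem for separative exchange rings]{The realization problem for separative exchange rings and clean rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the countable realization problem for separative exchange rings: every countable, separative, conical refinement monoid with an order-unit is the monoid of finitely generated projective modules of an exchange ring. No tameness, unperforation, or cancellation is assumed. The ring can be chosen to be an algebra over any countable field, with all of its proper matrix rings clean, so each of these monoids is also realized by a clean ring. An example shows that ``clean'' cannot be replaced by ``strongly clean.''
\end{abstract}

\maketitle

\section{Introduction}

A ring $R$ is an \emph{exchange ring} if for each $a\in R$ there is an idempotent $e\in aR$ with $1-e\in(1-a)R$. It is \emph{clean} if each element is the sum of an idempotent and a unit, and \emph{strongly clean} if the two can be chosen to commute. Von Neumann regular rings and clean rings are exchange rings, and so are corners of exchange rings \cite{Nicholson}.

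These rings matter largely because of how their projective modules decompose. That information is kept in the commutative monoid $V(R)$ of isomorphism classes of finitely generated projective right $R$-modules. In a commutative monoid, write $a\leq b$ when $a$ is a summand of $b$. The monoid is \emph{conical} if $a+b=0$ forces $a=0$. It has \emph{refinement} if whenever $a_1+a_2=b_1+b_2$ there are $c_{ij}$ with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$. An element $u$ is an \emph{order-unit} if every element lies below a multiple of $u$.

\begin{lemma}\label{Lemma:Classical}
If $R$ is an exchange ring, then $V(R)$ is a conical refinement monoid with order-unit $[R]$.
\end{lemma}
\begin{proof}
Only refinement is at issue, and it is \cite[Corollary 1.3]{AGOP}.
\end{proof}

The \emph{realization problem} asks whether the converse holds for countable monoids. It goes back to Goodearl \cite{Goodearl} for regular rings; for the exchange ring version see \cite{AGwild}. Of particular interest are the \emph{separative} monoids, in which $a+c=b+c$ implies $a=b$ provided that $c\leq na$ and $c\leq nb$ for some $n$. A ring is called separative when its monoid is, and the cancellation theory of exchange rings is organized around this class \cite{AGOP}.

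Regular rings are known to realize graph monoids \cite{AB}, finitely generated conical refinement monoids \cite{ABP}, and, by recent work of Ara, Bosa, Cantier, Pardo, and Vilalta, the countable super adaptable monoids \cite{ABCPV}. All of these monoids are \emph{tame}, meaning that they are direct limits of finitely generated refinement monoids. Tame monoids are separative and unperforated, and they are cancellative as soon as they are stably finite \cite{AGtame}. Beyond the tame class the literature treats particular examples and families. The work closest to ours is that of Ara and Goodearl \cite{AGwild}, who realize two wild monoids by exchange rings and by regular rings.

Our starting point is the paper of Nielsen and \v{S}ter \cite{NS}, which separates regularity, unit-regularity, cleanness, and strong cleanness by means of Bergman's rings of infinite matrices with Laurent series symbols. Their nonclean elements are nonclean because a certain Fredholm index is nonzero, and such indices are unavoidable when $V(R)$ fails to be cancellative in the way it does for those elements' rings. One might therefore expect cleanness to restrict $V(R)$. We show that indices can be controlled well enough to realize every separative monoid and to obtain cleanness at the same time.

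\begin{thm}\label{Thm:Main}
Let $M$ be a countable, separative, conical refinement monoid with order-unit $u$, and let $K$ be a countable field. There is a countable exchange $K$-algebra $R$ with $(V(R),[R])\cong(M,u)$ such that $\M_n(R)$ is clean for every $n\geq2$. If no monoid homomorphism $M\to\Z_{\geq0}\cup\{\infty\}$ sends $u$ to $1$, then $R$ is clean as well.
\end{thm}

\begin{cor}\label{Cor:Range}
For a countable commutative monoid $M$, the following are equivalent:
\begin{enumerate}[label={\rm (\arabic*)}]
\item $M$ is a separative, conical refinement monoid having an order-unit.
\item $M\cong V(R)$ for a separative exchange ring $R$.
\item $M\cong V(R)$ for a separative clean ring $R$.
\end{enumerate}
\end{cor}

This does not settle every form of the realization problem. Our rings are not claimed to be regular, and the proof uses separativity throughout.

The ring is built by repeatedly adjoining generic maps and inverting matrices, following the methods of Bergman \cite{Bergman} and Schofield \cite{Schofield}. The danger is that a matrix we wish to invert may already be invertible in a factor ring, with nonzero index, so that inverting it collapses the monoid. (For the index as an obstruction in separative exchange rings, see \cite{Perera}.) In Section \ref{Section:Flows} we represent $M$ by a group action, which lets us record indices as flows along orbits. Section \ref{Section:Stages} attaches such flows to localizations of path algebras, and shows that they prevent any collapse. The main work is in Section \ref{Section:Clean}, where one endomorphism is made clean while the flows are kept consistent. Section \ref{Section:Realization} completes the proof and gives limiting examples.

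Rings are associative with $1$, and maps are composed from right to left. The monoid $M$ and the field $K$ of Theorem \ref{Thm:Main} remain fixed until that theorem is proved.

\section{Refinement monoids, orbits, and flows}\label{Section:Flows}

This section provides a geometric model for $M$, and an interpolation lemma.

Let a group $G$ act by homeomorphisms on a Hausdorff space $\Omega$ with a basis of compact open sets. Let $\cC$ be the group of locally constant, compactly supported functions $\Omega\to\Z$, and let $\cC^+$ consist of the nonnegative ones. For $a,b\in\cC^+$ write $a\sim b$ if $a=\sum a_i$ and $b=\sum s_ia_i$ for some $a_i\in\cC^+$ and $s_i\in G$. Building on work of Dobbertin \cite{Dobbertin}, Wehrung proved that every countable conical refinement monoid is isomorphic to $\cC^+/{\sim}$ for some such action \cite[Theorem 4.8.9]{Wehrung}. We identify $M$ with $\cC^+/{\sim}$.

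If $a\sim b_1+b_2$, then $a=a_1+a_2$ with $a_i\sim b_i$. Write $a\lesssim b$ if $a\sim a'$ for some $a'\leq b$. For $a\in\cC^+$ and $x\in\Omega$ put
\[
\sat a:=G\cdot\supp(a)\qquad\text{and}\qquad |a|_x:=\sum_{y\in Gx}a(y)\in\Z_{\geq0}\cup\{\infty\}.
\]
Both depend only on the class of $a$. We call $|a|_x$ the \emph{size} of $a$ at $x$. The sets $\{x:|a|_x\geq n\}$ are open and invariant. An open set of the form $\sat a$ will be called \emph{principal}.

A \emph{flow} is a family $g=(g_s)_{s\in G}$ in $\cC$ with only finitely many nonzero members. We view it as a function from $\Omega$ to the free abelian group $\Z^{(G)}$, and set
\[
\partial g:=\sum_{s\in G}(sg_s-g_s)\in\cC.
\]
The values of $\partial g$ on an orbit depend only on the values of $g$ on that orbit. For an invariant open set $O$, write $a\equiv_Ob$ if $a-b=\partial g$ for a flow $g$ supported in $O$.

\begin{lemma}\label{Lemma:Sep}
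For $a,b\in\cC^+$, we have $a\sim b$ if and only if $\sat a=\sat b$ and $a\equiv_{\sat a}b$.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, let $a-b=\partial g$ with $g$ supported in $\sat a=\sat b$. Separating each $g_s$ into positive and negative parts gives $a+c\sim b+c$ for some $c\in\cC^+$ supported in $\sat a$. By compactness $c\lesssim na$ and $c\lesssim nb$ for some $n$, and separativity applies.
\end{proof}

\begin{lemma}\label{Lemma:Greedy}
Let $a_1,\ldots,a_k\in\cC^+$, let $n\geq1$, and let $X$ be a compact set on which each $a_i$ has size at least $n$. There is $c\in\cC^+$ such that $X\subseteq\sat c$ and $nc\lesssim a_i$ for all $i$.
\end{lemma}
\begin{proof}
Call $c$ small if $nc\lesssim a_i$ for all $i$. Each point of $X$ has a compact open neighborhood whose characteristic function is small. So it suffices, given small $c$ and $c'$, to find a small $c''$ with $\sat{c''}=\sat c\cup\sat{c'}$. Write $a_i\sim nc+a_i'$. As $nc'\lesssim nc+a_i'$, there are decompositions $c'=e_{ij}+e_{ij}'$ for $1\leq j\leq n$ with $\sum_je_{ij}\lesssim nc$ and $\sum_je'_{ij}\lesssim a_i'$. Take $c'':=c+\min_{i,j}e'_{ij}$.
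\end{proof}

The next lemma is in the spirit of the refinement results for order-units in \cite{OPR}. Given a principal open set $O$, call $a\in\cC^+$ \emph{full} if $\sat a=O$, and \emph{thick} if moreover $a$ has size at least $2$ throughout $O$.

\begin{lemma}\label{Lemma:Interpolation}
Let $(\rho_i)$ and $(\sigma_j)$ be nonempty finite families in $\cC$, supported in a principal open set $O$. If each $\rho_i+\sigma_j$ is $\equiv_O$ to a thick function, then there is $\tau\in\cC$, supported in $O$, such that each $\rho_i-\tau$ and each $\sigma_j+\tau$ is $\equiv_O$ to a full function.
\end{lemma}
\begin{proof}
We first show that $\rho_1$ and $\rho_2$ may be replaced by a single function. Choose thick $r_j\equiv_O\rho_1+\sigma_j$ and $r_j'\equiv_O\rho_2+\sigma_j$, and choose $a,b\in\cC^+$ supported in $O$ with $a-b\equiv_O\rho_1-\rho_2$. This last condition survives the removal of equivalent summands from $a$ and $b$. Lemma \ref{Lemma:Sep} gives $a+r_j'\sim b+r_j$. By refinement, after such a removal we have
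\[
r_j\sim a+t_j\qquad\text{and}\qquad r_j'\sim b+t_j
\]
for some $t_j\in\cC^+$. Further removals merely enlarge $t_j$, so we can arrange this for all $j$.

Write $O=\sat m$ and fix $j$. On the compact set $\{x\in\supp(m):|t_j|_x\leq1\}$, both $a$ and $b$ have positive size. Lemma \ref{Lemma:Greedy} provides a removal which increases the size of $t_j$ at all of these points. Doing this twice for each $j$ makes every $t_j$ thick. Now $\rho:=\rho_1-a$ satisfies $\rho_1=\rho+a$, $\rho_2\equiv_O\rho+b$, and $\rho+\sigma_j\equiv_Ot_j$. Hence we may replace $\rho_1,\rho_2$ by $\rho$.

By induction and symmetry we are left with one $\rho$ and one $\sigma$. Lemma \ref{Lemma:Greedy} with $n=2$ gives $\rho+\sigma\equiv_Or+r'$ with $r$ and $r'$ full. Take $\tau:=\rho-r$.
\end{proof}

\begin{remark}\label{Remark:Restriction}
(1) The monoid of a closed invariant subset of $\Omega$ is the quotient of $M$ by an order-ideal, so it is separative by \cite[Lemma 4.3]{AGOP}. The lemmas above therefore hold on such a subset. Functions and flows on it extend to $\Omega$.

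(2) Let $O$ be open and invariant, and put $\bd O:=\overline O\setminus O$. If a function in $\cC$ vanishes on $\bd O$, then its product with the characteristic function $1_O$ is again in $\cC$. The same goes for flows.
\end{remark}

\section{Localizations of path algebras with controlled index}\label{Section:Stages}

We now describe the finite approximations to our ring, and show that they have no unwanted isomorphisms.

Let $\Gamma$ be a finite quiver without oriented cycles. By a \emph{module} we mean a contravariant $K$-linear functor from the path category of $\Gamma$ to finite dimensional vector spaces. The indecomposable projectives are the modules $P_v=\Hom(-,v)$, for vertices $v$. Their classes form a basis of the Grothendieck group, and submodules of projectives are projective.

A full subcategory of modules is \emph{wide} if it is closed under kernels, cokernels, and extensions. It is then an abelian category of finite length, closed under images and direct summands. A \emph{brick} is a module whose endomorphism ring is a division ring, and two modules are \emph{orthogonal} if there is no nonzero map between them in either direction. We will use Ringel's theorem \cite[\S1.2]{Ringel}: the modules filtered by a given set of pairwise orthogonal bricks form a wide subcategory, whose simple objects are those bricks.

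Fix a finite set $\cL$ of modules. Let $\cP$ be the class of modules having a filtration in which each factor is some $P_v$ or a submodule of a member of $\cL$. This class is closed under submodules and extensions. A family of \emph{test modules} is an indexed family in $\cP$, of bounded dimension, which includes every $P_v$ and every submodule of every member of $\cL$.

\begin{lemma}\label{Lemma:Wide}
Let $\cN$ be a wide subcategory containing $\cL$, and let $Y\in\cP$.
\begin{enumerate}[label={\rm (\arabic*)}]
\item Every map from a member of $\cN$ to $Y$ has its image in $\cN$.
\item If $Y\in\cN$, and $Y$ is filtered by members of $\cP$, then all the factors lie in $\cN$.
\item There is a largest submodule $Y_0\subseteq Y$ lying in $\cN$, and $\Hom(\cN,Y/Y_0)=0$.
\item If $\cN$ is generated by test modules, then it has finitely many simple objects, each of the form $Y_2/Y_1$ with $Y_1,Y_2\in\cP\cap\cN$. Further, $K_0(\cN)$ is generated by the test modules lying in $\cN$.
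\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $Y\subseteq L\in\cL$, we are looking at the image of a map in $\cN$. If $Y$ is projective, the image is a summand of the source. In general, compose with the projection onto the top factor of a filtration, and apply induction to the kernel of the composite.

(2) Apply (1) to the projection onto the top factor, and induct.

(3) By (1), the submodules of $Y$ lying in $\cN$ are closed under sums. A map $N\to Y/Y_0$ with $N\in\cN$ lifts to a map into $Y$ from an extension of $N$ by $Y_0$. The image of the lift lies in $\cN$, hence in $Y_0$.

(4) By (2), each composition factor in $\cN$ of a generator is a composition factor of a member of $\cL$ or of some $P_v\in\cN$. The objects of $\cN$ having only these composition factors form a wide subcategory, which must be $\cN$. Finally, by (2), each member of $\cP\cap\cN$ is filtered by test modules lying in $\cN$.
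\end{proof}

A \emph{weighting} consists of a function $h(P_v)\in\cC$ for each vertex $v$ and a flow $g_T$ for each test module $T$, with only finitely many distinct flows occurring. We extend $h$ to all modules, additively on exact sequences, and put
\[
d_T:=h(T)+\partial g_T.
\]
We always require that $d_L=0$ for $L\in\cL$. Note that only finitely many functions $d_T$ occur.

Call an orbit \emph{good} if every $d_T$ is nonnegative on it, and for each of its points $x$ there are a wide subcategory $\cN$ and a homomorphism $f_x\colon K_0(\cN)\to\Z^{(G)}$ such that, for all test modules $T$,
\begin{equation}\label{Eq:Good}
T\in\cN\iff|d_T|_x=0,\qquad\text{and in that case}\quad f_x(T)=g_T(x).
\end{equation}
A \emph{stage} is a choice of $\Gamma$, $\cL$, test modules, and a weighting, for which all orbits are good. Informally, $d_T$ is the dimension of $T$, the category $\cN$ consists of the modules killed in a factor ring attached to $x$, and $f_x$ records their indices.

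If $\Delta$ is a union of good orbits, let $\cN_\Delta$ be the wide subcategory generated by the test modules $T$ with $d_T=0$ on $\Delta$, and abbreviate $\cN_{Gx}$ to $\cN_x$. By \eqref{Eq:Good}, no other test modules lie in $\cN_\Delta$. Lemma \ref{Lemma:Wide}(4) shows that $f_x$ is uniquely determined on $\cN_\Delta$ for $x\in\Delta$, and that for each $N\in\cN_\Delta$ there is a flow $g$ with
\begin{equation}\label{Eq:Flow}
g(x)=f_x(N)\ \text{ for all }x\in\Delta,\qquad\text{and}\qquad h(N)+\partial g=0\ \text{ on }\Delta.
\end{equation}

\begin{lemma}\label{Lemma:Compact}
For any weighting, there is a compact subset of $\Omega$ which meets exactly the orbits that are not good.
\end{lemma}
\begin{proof}
Sort the test modules into finitely many classes $i$, according to the pair $(d_T,g_T)=(d_i,g_i)$. Let $I$ be a set of classes which includes those of the members of $\cL$. Let $\cN^I$ be the wide subcategory generated by the test modules in these classes, and let $\Omega_I$ be the closed set of points on whose orbits all $d_i$ with $i\in I$ vanish. The relations in $K_0(\cN^I)$ among the generating test modules, with coefficients collected by class, form a subgroup of $\Z^I$. Fix finitely many generators $(n_i)$ of this subgroup. As $I$ varies, consider the following finitely many conditions:
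\begin{itemize}
\item $d_j\geq0$ for every class $j$;
\item $d_j=0$ on $\Omega_I$ whenever a test module of class $j$ lies in $\cN^I$;
\item $\sum n_ig_i=0$ on $\Omega_I$ for each chosen generator $(n_i)$.
\end{itemize}
Each condition fails on a compact set, and all of them hold on good orbits. Conversely, suppose they hold on an orbit, and let $I$ consist of the classes with $d_i=0$ on it. Then $\cN^I$ satisfies \eqref{Eq:Good}, the homomorphism $f_x$ being supplied by the third condition and Lemma \ref{Lemma:Wide}(4).
\end{proof}

Now fix a stage. For $Y\in\cP$, choose a filtration by test modules, and define $g_Y$ and $d_Y$ by summing over the factors. By Lemma \ref{Lemma:Wide}(2), condition \eqref{Eq:Good} holds for $Y$ as well. For an exact sequence $0\to Y_1\to Y\to Y_2\to0$ in $\cP$, it follows that $\sat{d_Y}=\sat{d_{Y_1}+d_{Y_2}}$, and that $g_Y-g_{Y_1}-g_{Y_2}$ is supported in this set. Thus Lemma \ref{Lemma:Sep} gives
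\begin{equation}\label{Eq:Additive}
d_Y\sim d_{Y_1}+d_{Y_2}.
\end{equation}

Choose a presentation $0\to P'\to P''\to L\to0$ by projectives for each $L\in\cL$. Let $\cA$ be the additive $K$-category obtained from the category of projective modules by universally inverting the maps $P'\to P''$. Its objects are still the projective modules, and $\End_\cA(\bigoplus_vP_v)$ is a universal localization of the path algebra. We need the following consequence of \cite[Theorem 2.3]{SchofieldHereditary} and \cite[Theorem 6.1]{KS}: a map of projectives becomes invertible in $\cA$ if and only if its kernel and cokernel lie in the wide subcategory generated by $\cL$.

Every morphism $a\colon P\to Q$ of $\cA$ can be written $cs^{-1}b$, where $b,c,s$ are maps of projectives and $s$ is block triangular, each diagonal block being an identity or one of the chosen presentations. (Morphisms of this form are closed under sums and composition.) Let $B$ be the cokernel of the column $(s,-c)^{\rm t}$. We obtain maps of modules
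\begin{equation}\label{Eq:Fraction}
P\xrightarrow{\ \alpha\ }B\xleftarrow{\ \iota\ }Q
\end{equation}
such that $\iota$ is injective, $C:=\coker\iota\cong\coker s$ is filtered by members of $\cL$, and $a=\iota^{-1}\alpha$ after localization.

\begin{prop}\label{Prop:NoCollapse}
If $P\cong Q$ in $\cA$, then $d_P\sim d_Q$.
\end{prop}
\begin{proof}
Write an isomorphism $a$ as in \eqref{Eq:Fraction}. The matrix $\left(\begin{smallmatrix}s&b\\-c&0\end{smallmatrix}\right)$ becomes invertible in $\cA$, and it has the same kernel and cokernel as $\alpha$. Hence $\ker\alpha$, $\coker\alpha$, and $C$ lie in $\cN_\Omega$. Therefore $P\in\cN_x$ if and only if $Q\in\cN_x$, that is, $\sat{d_P}=\sat{d_Q}$.

Put $\kappa:=[\coker\alpha]-[\ker\alpha]-[C]\in K_0(\cN_\Omega)$. By \eqref{Eq:Flow}, the function $g(x):=f_x(\kappa)$ is a flow, and $h(Q)-h(P)+\partial g=0$. Thus $d_Q-d_P=\partial(g_Q-g_P-g)$. If $x\notin\sat{d_P}$, then $\kappa=[Q]-[P]$ in $K_0(\cN_x)$, so $g_Q-g_P-g$ vanishes at $x$. Now apply Lemma \ref{Lemma:Sep}.
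\end{proof}

An \emph{extension} of a stage is a stage on a larger quiver, with the same $h(P_v)$ and $g_{P_v}$ at the old vertices, whose set $\cL$ contains the modules induced from the old $\cL$. It gives a functor between the categories $\cA$. For example, we may add an isolated vertex $v$, with any $h(P_v)\in\cC^+$ and with zero flow.

\begin{prop}\label{Prop:AddIso}
If $P,Q$ are projective and $d_P\sim d_Q$, then $P$ and $Q$ become isomorphic in some extension.
\end{prop}
\begin{proof}
Add a vertex $w$, with one arrow into it for each term in decompositions of $P$ and $Q$ into indecomposables. Then $P_w$ has the unique maximal submodule $P\oplus Q$, and the old modules are the modules which are zero at $w$. Add $L_1:=P_w/P$ and $L_2:=P_w/Q$ to $\cL$; this makes $P\cong P_w\cong Q$. Write $d_P-d_Q=\partial k$ with $k$ supported in $\sat{d_P}$, and set
\[
h(P_w):=d_P,\qquad g_{P_w}:=0,\qquad g_{L_1}:=-g_P,\qquad g_{L_2}:=-g_Q-k.
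\]
Then $d_{L_1}=d_{L_2}=0$. The proper submodules of $L_1$ and $L_2$ are old projectives, and they keep their flows. It remains to check \eqref{Eq:Good} at each $x$.

If $x\notin\sat{d_P}$, then $P,Q\in\cN_x$ and $k(x)=0$. Use the modules filtered by $\cN_x$ and the simple module at $w$, and extend $f_x$ so that $f_x(P_w)=0$.

If $x\in\sat{d_P}$, let $P_0\subsetneq P$ and $Q_0\subsetneq Q$ be the largest submodules in $\cN_x$. The modules $P_w/(P\oplus Q_0)$ and $P_w/(P_0\oplus Q)$ are bricks, orthogonal to each other because $\End(P_w)=K$. They are orthogonal to $\cN_x$, by Lemma \ref{Lemma:Wide}(3) and because they are generated at $w$. Use the modules filtered by $\cN_x$ and these two bricks. This category contains no further old modules, so it does not contain $P=\ker(P_w\to L_1)$, and hence it does not contain $P_w$. The values of $f_x$ on $L_1$ and $L_2$ can be prescribed freely.
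\end{proof}

\section{Making one endomorphism clean}\label{Section:Clean}

The whole of this section is concerned with proving the following result.

\begin{prop}\label{Prop:Clean}
Given a stage, let $P$ be a projective module with $|d_P|_x\neq1$ for all $x\in\Omega$, and let $a\in\End_\cA(P)$. In some extension there are morphisms $\gamma_i\colon S_i\to P$, for $i=1,2$, such that
\[
(\gamma_1,\gamma_2)\qquad\text{and}\qquad(a\gamma_1,(1-a)\gamma_2)
\]
are both isomorphisms $S_1\oplus S_2\to P$.
\end{prop}

Write $a=\iota^{-1}\alpha$ as in \eqref{Eq:Fraction}. Regard $P$ as a submodule of $B\in\cP$, with $B/P=C$, and put $\beta:=\iota-\alpha$. If $\alpha=0$ or $\beta=0$, then $a\in\{0,1\}$ and no extension is needed, so assume both are nonzero. Fix filtrations of $B$ and $C$ by modules $P_v$ and members of $\cL$, using only the latter for $C$. Give all submodules the induced filtrations. Then $d_C=0$, and only finitely many flows and functions occur among the submodules of $B$ and $C$.

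Add two vertices to $\Gamma$, each with one arrow to each term in a decomposition of $P$ into indecomposables. The corresponding projectives $S_1,S_2$ are simple, and the new arrows define $\gamma_i\colon S_i\to P$. A module over the new quiver is an old module $N$, which we call its \emph{old part}, together with two linear maps $\Hom(P,N)\to W_i$. Taking both maps to be identities gives the induced module $N^\sharp$. Induction is exact and fully faithful. The integers $c_i:=\dim W_i-\dim\Hom(P,N)$ are additive on exact sequences, and we call $(c_1,c_2)$ the \emph{type} of the module.

For submodules $Y\supseteq\im\alpha$ and $Z\supseteq\im\beta$ of $B$, define
\[
U_Y:=Y^\sharp/\alpha\gamma_1S_1\qquad\text{and}\qquad V_Z:=Z^\sharp/\beta\gamma_2S_2.
\]
These have types $(-1,0)$ and $(0,-1)$. If $Y$ contains both images, so that $Y\supseteq P$, put $E_Y:=Y^\sharp/(\alpha\gamma_1S_1\oplus\beta\gamma_2S_2)$. Finally, set
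\[
E:=E_B\qquad\text{and}\qquad F:=P^\sharp/(\gamma_1S_1\oplus\gamma_2S_2).
\]
The new set $\cL$ consists of $E$, $F$, and the modules $L^\sharp$ for $L$ in the old set. This inverts the two morphisms of Proposition \ref{Prop:Clean}. Our task is to find a weighting for which all orbits are good.

The new test modules are the induced old ones, the $S_i$, the $U_Y$ and $V_Z$, and the submodules of the members of the new $\cL$. The unknowns are a function $t\in\cC$ and flows $p_Y$ and $q_Z$, taking finitely many values. Put $h(S_1):=t$ and $h(S_2):=h(B)-t$, and assign flows as follows:
\[
\begin{array}{c|ccccccc}
\text{module}&N^\sharp&U_Y&V_Z&S_1&S_2&E_Y&F\\\hline
\text{flow}&g_N&p_Y&q_Z&q_B&p_B&g_{Y/P}-g_C&-g_C
\end{array}
\]
A submodule of $L^\sharp$, $E$, or $F$ with old part $N$ contains the image of $N^\sharp$. That image appears in the table, and the quotient by it is a sum of copies of $S_1$ and $S_2$. We give the submodule the corresponding sum of flows. Write $u_Y$ and $v_Z$ for the functions $d_{U_Y}$ and $d_{V_Z}$. Then
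\[
d_{S_1}=v_B,\qquad d_{S_2}=u_B,\qquad d_{E_Y}=d_{Y/P},\qquad d_E=d_F=0.
\]

In what follows, $\cN_x$ and $f_x$ refer to the old stage unless we say otherwise. An orbit is good for the new weighting provided that all $u_Y$ and $v_Z$ are nonnegative on it, and that for each of its points $x$ there are a wide subcategory $\cM$ and a homomorphism $f\colon K_0(\cM)\to\Z^{(G)}$ with these properties:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $E,F\in\cM$, with $f(E)=0$ and $f(F)=-g_C(x)$.
\item\label{G2} For an old test module $T$, we have $T^\sharp\in\cM$ if and only if $T\in\cN_x$, and then $f(T^\sharp)=g_T(x)$.
\item\label{G3} $U_Y\in\cM$ if and only if $|u_Y|_x=0$, and then $f(U_Y)=p_Y(x)$. The same holds for $V_Z$, $v_Z$, and $q_Z$.
\end{enumerate}
Indeed, \eqref{Eq:Good} follows for $S_1$ and $S_2$ from $V_B/S_1\cong E\cong U_B/S_2$. It follows for $E_Y$ from $E/E_Y\cong(C/(Y/P))^\sharp$. For the remaining test modules it follows from Lemma \ref{Lemma:Wide}(2).

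The modules $U_Y$ and $V_Z$ are tied together by the exact sequence
\[
0\to(Y\cap Z)^\sharp\to U_Y\oplus V_Z\to E_{Y+Z}\to0.
\]
Put $D(Y,Z):=(Y\cap Z)\oplus(Y+Z)/P$, an old module in $\cP$. In any wide subcategory $\cM$ containing $E$ and $C^\sharp$, the sequence shows that
\begin{equation}\label{Eq:Pair}
U_Y,V_Z\in\cM\iff D(Y,Z)^\sharp\in\cM,
\end{equation}
and in that case $[U_Y]+[V_Z]=[D(Y,Z)^\sharp]-[C^\sharp]+[E]$ in $K_0(\cM)$. Writing $d(Y,Z)$ for $d_{D(Y,Z)}$, we also have
\begin{equation}\label{Eq:Defect}
u_Y+v_Z=d(Y,Z)+\partial k(Y,Z),\qquad k(Y,Z):=p_Y+q_Z-g_{D(Y,Z)}+g_C.
\end{equation}
Consequently, on a good orbit $d(Y,Z)$ vanishes if and only if $u_Y$ and $v_Z$ both vanish, and then $k(Y,Z)$ vanishes there too.

The next lemma describes the smallest possible choice for $\cM$.

\begin{lemma}\label{Lemma:Bricks}
Let $\cN$ be a wide subcategory of old modules containing the old set $\cL$, and let $\cM$ be the wide subcategory generated by $\cN^\sharp$, $E$, and $F$.
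\begin{enumerate}[label={\rm (\arabic*)}]
\item If $N^\sharp\in\cM$, then $N\in\cN$.
\item Every homomorphism $f$ from $K_0(\cN)$ to an abelian group extends to $K_0(\cM)$ in such a way that $f(E)=0$ and $f(F)=-f(C)$.
\item If no $D(Y,Z)$ lies in $\cN$, then no $U_Y$ or $V_Z$ lies in $\cM$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B_0$ be the largest submodule of $B$ in $\cN$. Let $B_1$ be minimal among the submodules which contain $B_0+P+\im\alpha$ and have quotient in $\cN$. Put $\bar B:=B_1/B_0$, let $\bar\alpha,\bar\beta,\bar\iota\colon P\to\bar B$ be the induced maps, and let $\bar P:=\im\bar\iota$. Since $C\in\cN$, the modules $P_0:=P\cap B_0$, $B_1/P$, and $\bar B/\bar P$ all lie in $\cN$.

Lemma \ref{Lemma:Wide}(3) gives $\Hom(\cN,\bar B)=0$, so an endomorphism of $\bar B$ is determined by its restriction to $\bar P$. A map from $\bar B$ to a member of $\cN$ which kills $\bar\alpha$ and $\bar\beta$ factors through $\bar B/\bar P$. Its image then lies in $\cN$, and so it is zero by the minimality of $B_1$. Define $\bar E$ from $(\bar B,\bar\alpha,\bar\beta)$, and $\bar F$ from $(\bar P,\bar\iota,\bar\iota)$, just as $E$ was defined from $(B,\alpha,\beta)$. The preceding remarks show that $\bar E$ and $\bar F$ are orthogonal to $\cN^\sharp$.

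First suppose that $\bar\alpha$ and $\bar\beta$ are linearly independent over $K$. Then $E$ is filtered by $B_0^\sharp$, $\bar E$, $(B/B_1)^\sharp$, while $F$ is filtered by $P_0^\sharp$, $\bar F$. Maps out of $\bar E$ and $\bar F$ are determined by their old parts, and clearly $\End(\bar F)=K$.

A map $\psi\colon\bar F\to\bar E$ satisfies $\psi\bar\iota\in K\bar\alpha\cap K\bar\beta=0$, so it is zero. A map $\psi\colon\bar E\to\bar F$ satisfies $\psi\bar\alpha=\lambda\bar\iota$ and $\psi\bar\beta=\mu\bar\iota$ for some scalars $\lambda,\mu$. As an endomorphism of $\bar B$ it therefore equals $\lambda+\mu$. Then $(\lambda+\mu)\bar\alpha=\lambda\bar\iota$, which forces $\lambda=\mu=0$.

An endomorphism of $\bar E$ multiplies $\bar\alpha$ and $\bar\beta$ by scalars, and these scalars determine it. So $\End(\bar E)$ is $K$ or $K\times K$. In the second case $\bar B=Y/B_0\oplus Z/B_0$ with $Y\supseteq\im\alpha$ and $Z\supseteq\im\beta$. Then $\bar E$ is a sum of two orthogonal bricks, of types $(-1,0)$ and $(0,-1)$, and $D(Y,Z)=B_0\oplus B_1/P\in\cN$.

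By Ringel's theorem, the simple objects of $\cM$ are those of $\cN^\sharp$, the brick $\bar F$, and the indecomposable summands of $\bar E$. This gives (2). The additional simple objects have $c_1+c_2<0$, which gives (1). Under the hypothesis of (3) they have type $(-1,-1)$, so $c_1=c_2$ throughout $\cM$, and (3) follows.

Now suppose that $\bar\alpha$ and $\bar\beta$ are dependent. If $\bar\iota\neq0$, both are multiples of $\bar\iota$. If $\bar\iota=0$, then $\bar B\in\cN$ and so $\bar B=0$. Either way $B_1=P+B_0$ and $\bar B=\bar P$. Let $\pi$ be the exact functor which forgets the first new vertex if $\bar\alpha=0$, and forgets the second if $\bar\beta=0$. Then $\pi E$ and $\pi F$ have the filtrations described above, and $\pi\bar E=\pi\bar F$. This last module is zero, or else it is a brick orthogonal to $\pi\cN^\sharp$ whose remaining numbers $c_i$ equal $-1$. So $\pi$ sends $\cM$ into the wide subcategory of modules filtered by $\pi\cN^\sharp$ and $\pi\bar E$, and (1) follows as before.

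Extend $f$ to that subcategory and compose with $\pi$. Since $B_1/P\cong B_0/P_0$, we get
\[
f(E)-f(F)=f(B_0)+f(B/B_1)-f(P_0)=f(C).
\]
Adding $c_1\cdot f(E)$ to $f$ now gives (2). Finally, if $\bar\alpha=0$ then $D(B_0,B)\in\cN$, and similarly for $\bar\beta$. So under the hypothesis of (3) no vertex is forgotten, and again $c_1=c_2$ throughout $\cM$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Clean}]
List the finitely many functions $d_T$, for old test modules $T$, and $d(Y,Z)$. Partition $\Omega$ into invariant \emph{strata} according to whether each of these functions has size $0$, size $1$, or size at least $2$. Enumerate the strata compatibly with the componentwise order on these data, smallest first. Every initial union of strata is then closed.

We choose $t,p_Y,q_Z$ by induction, starting from arbitrary values. Suppose that all orbits in the strata preceding $W$ are good. By Remark \ref{Remark:Restriction}(1) we may assume that $W$ is the last stratum, so that it is open. The category $\cN_x$ is the same for all $x\in W$; call it $\cN$. By Lemma \ref{Lemma:Compact}, there is a principal open set $O\subseteq W$ such that all orbits outside $O$ are good.

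We will make the orbits in $O$ good by adding to $t,p_Y,q_Z$ functions and flows supported in $O$. This does not affect the other orbits. Adding $\tau$ to $t$ replaces each $u_Y$ by $u_Y-\tau$, and each $v_Z$ by $v_Z+\tau$. By changing $p_Y$ we can replace $u_Y$ by any function $\equiv_O$ to it, and likewise for $v_Z$. Submodules with identical data will receive identical changes, except at the very end of Case 3, so only finitely many flows occur.

Call $(Y,Z)$ \emph{null} if $d(Y,Z)$ vanishes on $W$. We claim that, before and after any such changes,
\begin{equation}\label{Eq:Claim}
\text{if $(Y,Z)$ is not null, then $u_Y+v_Z\equiv_Ow$ for some $w\in\cC^+$ with $w\sim d(Y,Z)$.}
\end{equation}
To see this, abbreviate $d(Y,Z)$ to $d$. Choose $e\in\cC^+$, supported in $O$, so large that $u_Y+v_Z+e$ is nonnegative and has positive size throughout $O$. Since $O\subseteq\sat d$ and the other orbits are good, we have $\sat{u_Y+v_Z+e}=\sat{d+e}=\sat d$, and $k(Y,Z)$ is supported in $\sat d$. By \eqref{Eq:Defect} and Lemma \ref{Lemma:Sep}, we can write $u_Y+v_Z+e=w+e'$ with $w\sim d$ and $e'\sim e$. As $e'\equiv_Oe$, the claim follows.

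\emph{Case 1: every $d(Y,Z)$ has size at least $2$ on $W$.} Choose a function $w$ as in \eqref{Eq:Claim} for each pair. Take a compact open $X\subseteq O$ containing the supports of all the functions $u_Y+v_Z-w$ and of the negative parts of all $u_Y$ and $v_Z$. By compactness we can enlarge $X$ so that each $w1_X$ is thick. Then $u_Y1_X+v_Z1_X\equiv_Ow1_X$. Applying Lemma \ref{Lemma:Interpolation} to the families $(u_Y1_X)$ and $(v_Z1_X)$, we can change the unknowns so that all $u_Y$ and $v_Z$ are nonnegative and have positive size throughout $O$. Lemma \ref{Lemma:Bricks} now gives \ref{G1}--\ref{G3}.

\emph{Case 2: some pair $(Y_0,Z_0)$ is null.} For a null pair, $d(Y,Z)$ vanishes on $\overline O$, so $u_Y$, $v_Z$, and $k(Y,Z)$ vanish on $\bd O$. By Remark \ref{Remark:Restriction}(2), we can therefore make the following changes in turn. Change $t$ so that $u_{Y_0}=0$ on $O$. For each null pair $(Y_0,Z)$, change $q_Z$ so that $k(Y_0,Z)=0$ on $O$; then $v_Z=0$ on $O$ by \eqref{Eq:Defect}. For each null pair $(Y,Z_0)$, change $p_Y$ so that $k(Y,Z_0)=0$ on $O$; then $u_Y=0$ on $O$. Finally, use \eqref{Eq:Claim} for the remaining pairs $(Y_0,Z)$ and $(Y,Z_0)$ to make the remaining $v_Z$ and $u_Y$ nonnegative, with positive size throughout $O$.

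For $x\in O$, take $\cM$ and an extension $f$ of $f_x$ from Lemma \ref{Lemma:Bricks}, so that \ref{G1} and \ref{G2} hold. By \eqref{Eq:Pair} we have $U_{Y_0},V_{Z_0}\in\cM$. Hence $U_Y\in\cM$ exactly when $(Y,Z_0)$ is null, and $V_Z\in\cM$ exactly when $(Y_0,Z)$ is null. The additive function $c_1-c_2$ vanishes on $\cN^\sharp$, $E$, and $F$, and it equals $-1$ on $U_{Y_0}$. So we may adjust $f$ to make $f(U_{Y_0})=p_{Y_0}(x)$. The relation following \eqref{Eq:Pair}, together with the vanishing of the flows $k$, gives the other values required by \ref{G3}.

\emph{Case 3: no pair is null, and some $d(Y_0,Z_0)$ has size $1$ on $W$.} By \eqref{Eq:Additive},
\[
d(Y_0,B)+d(B,Z_0)\sim d_{Y_0}+d_{Z_0}\sim d_P+d(Y_0,Z_0).
\]
Since $d_P$ never has size $1$, the two functions on the left do not both have size $1$ on $W$. By symmetry, assume that $d(B,Z_0)$ has size at least $2$ on $W$.

By Lemma \ref{Lemma:Greedy}, we can write $d(Y_0,Z_0)=m+m'$ in $\cC^+$ with $\sat m=O$. Then $m'$ vanishes on $O$, hence on $\overline O$, and so $d(Y_0,Z_0)$ vanishes on $\bd O$. Therefore $u_{Y_0}$ and $v_{Z_0}$ also vanish on $\bd O$. The support of $m$ meets each orbit of $O$ in exactly one point. Every function in $\cC^+$ supported in $O$ is equivalent to one supported in $\supp(m)$. So such a function has finite sizes, and these sizes determine it up to $\sim$.

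Change $t$ so that $u_{Y_0}=0$ on $O$. Using \eqref{Eq:Claim}, make each $v_Z$ nonnegative, with the same size as $d(Y_0,Z)$ on $O$. Now $v_{Z_0}1_O\in\cC^+$ has size $1$ on $O$. By Lemma \ref{Lemma:Greedy}, it is $\lesssim$ any function having positive size throughout $O$. Applying \eqref{Eq:Claim} to $(Y,Z_0)$, we can thus make each $u_Y$ nonnegative, with size $|d(Y,Z_0)|_x-1$ at every $x\in O$.

At this point, for each new test module $T$, the function $d_T$ is nonnegative, and it either vanishes on $O$ or has positive size throughout $O$. The second alternative holds for $S_1$, $S_2$, and every $V_Z$. Let $\cM$ be the wide subcategory generated by the test modules of the first kind.

We first show that $\cM$ contains no other test modules. Let $\cW\supseteq\cM$ be the wide subcategory generated by the new test modules $T$ with $d_T=0$ on $\bd O$. The orbits in $\bd O$ are good, so \eqref{Eq:Flow} applies to the new weighting there, and attaches to each $N\in\cW$ a flow $g$ whose restriction to $\bd O$ is determined by $N$. The function $(h(N)+\partial g)1_O$ lies in $\cC$. Let $\theta_x(N)$ be its sum over the orbit of $x\in O$. Two choices of $g$ differ by a flow which is finitely supported on this orbit, so $\theta_x$ is a well-defined additive function on $\cW$. On test modules in $\cW$ it equals $|d_T|_x$. By Lemma \ref{Lemma:Wide}(2), it is nonnegative on every submodule of a test module, provided that submodule lies in $\cW$.

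As with semistability in \cite{King}, the objects of $\cW$ on which $\theta_x$ is zero, and on all of whose subobjects in $\cW$ it is nonnegative, form a wide subcategory. This subcategory contains the generators of $\cM$. Hence $\theta_x=0$ on $\cM$, and the test modules in $\cM$ are exactly those of the first kind.

It remains to choose the flows additively. Call a flow on $\overline O$ \emph{admissible} for $N\in\cM$ if it has the restriction to $\bd O$ determined above, and its boundary on $\overline O$ is $-h(N)$. Admissible flows exist. Indeed, all $\theta_x(N)$ are zero, so the positive and negative parts of $(h(N)+\partial g)1_O$ have equal sizes, and hence are equivalent. For $N\in\cN$, the old flow $x\mapsto f_x(N)$ is admissible for $N^\sharp$. The flows $0$ and $-g_C$ are admissible for $E$ and $F$.

We claim that the classes of $E$, $F$, and $S^\sharp$, with $S$ running over the simple objects of $\cN$, form part of a basis of $K_0(\cM)$. Since $S_1,S_2\notin\cM$, Lemma \ref{Lemma:Wide}(2) shows that if a submodule of $E$, of $F$, or of the module induced from a member of $\cP$ lies in $\cM$, then it is the image of the module induced from its old part. Writing $S$ as in Lemma \ref{Lemma:Wide}(4), we see that $S^\sharp$ is simple in $\cM$. We also see that $F$ has one composition factor of type $(-1,-1)$, all others having type $(0,0)$. Next, $Y_0$ does not contain $\im\beta$, since otherwise $S_2$ would be the kernel of $U_{Y_0}\to E$ and would lie in $\cM$. So $U_{Y_0}\subseteq E$. A composition series of $E$ through $U_{Y_0}$ has one factor of type $(-1,0)$, one of type $(0,-1)$, and all others of type $(0,0)$. Thus each of $E$ and $F$ has a composition factor of multiplicity one which occurs neither in the other nor among the $S^\sharp$. This proves the claim.

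Choose admissible flows for the rest of such a basis. We obtain an additive choice $N\mapsto f(N)$ of admissible flows on $\cM$, with the values above on $\cN^\sharp$, $E$, and $F$. For each $U_Y\in\cM$, redefine $p_Y$ on $O$ to be $f(U_Y)$. The two flows agree on $\bd O$, so this change is allowed, and it leaves $u_Y$ unchanged. Only finitely many flows occur, because the $U_Y$ have bounded length and $\cM$ has finitely many simple objects. Evaluating $f$ at $x\in O$ gives \ref{G1}--\ref{G3}.

In each case all orbits in $W$ are now good, which completes the induction.
\end{proof}

\section{Separative monoids are realized by clean rings}\label{Section:Realization}

We can now assemble the ring.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Beginning with the empty quiver, build a sequence of stages, each extending the last, with categories $\cA_0\to\cA_1\to\cdots$. We use finite lists of vertices as objects, so each $\cA_n$ is countable. A diagonal enumeration then allows us to arrange the following.
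\begin{enumerate}
\item Every element of $M$ is the class of some $d_{P_v}$.
\item Any two objects with $d_P\sim d_Q$ eventually become isomorphic (Proposition \ref{Prop:AddIso}).
\item If $d_P$ never has size $1$, then Proposition \ref{Prop:Clean} is eventually applied to each endomorphism of $P$ in each $\cA_n$.
\end{enumerate}
Let $\cA$ be the direct limit. By (1), (2), and Proposition \ref{Prop:NoCollapse}, the map $P\mapsto d_P$ identifies the monoid of isomorphism classes of objects of $\cA$ with $M$.

Suppose that $d_P$ never has size $1$, and let $a\in\End_\cA(P)$. Take $\gamma=(\gamma_1,\gamma_2)$ from (3), and put $e:=\gamma\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)\gamma^{-1}$. Then $(a-e)\gamma=(a\gamma_1,-(1-a)\gamma_2)$ is invertible. So $a-e$ is a unit, and $\End_\cA(P)$ is clean. If $a$ is idempotent, then the isomorphism $(a\gamma_1,(1-a)\gamma_2)$ conjugates it to the projection onto $S_1$, so $a$ splits. The hypothesis on $P$ holds for every object of the form $Q\oplus Q$, and hence all idempotents of $\cA$ split.

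Choose $P$ with $d_P$ representing $u$, and let $R:=\End_\cA(P)$. Every object of $\cA$ is a summand of some $P^n$. Hence $\Hom_\cA(P,-)$ is an equivalence from $\cA$ to the category of finitely generated projective right $R$-modules, and $(V(R),[R])\cong(M,u)$. For $n\geq2$ the function $nd_P$ never has size $1$, so $\M_n(R)$ is clean. Being a corner of $\M_2(R)$, the ring $R$ is an exchange ring. Finally, size at $x$ is a homomorphism $M\to\Z_{\geq0}\cup\{\infty\}$, so the last hypothesis of the theorem makes $R$ clean.
\end{proof}

Corollary \ref{Cor:Range} follows from the theorem, applied with $\M_2(R)$ as the clean ring, together with Lemma \ref{Lemma:Classical}.

\begin{remark}
A monoid with an order-unit has a countable elementary submonoid containing that order-unit. So, with no restriction on cardinality, a first-order statement about monoids which holds in $V(R)$ for all separative clean rings $R$ must hold in every separative, conical refinement monoid with an order-unit.
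\end{remark}

The last sentence of Theorem \ref{Thm:Main} needs some hypothesis on $u$, and strong cleanness is out of reach for any choice of $u$. The obstruction is the one seen in Bergman's nonclean regular ring, as used in \cite[\S4]{NS}. Here it is forced by the monoid alone.

\begin{example}\label{Ex:Toeplitz}
Let $T$ be the separative, conical refinement monoid $\langle x,y : x+y=x\rangle$. No clean ring $R$ has $(V(R),[R])\cong(T,x)$, and no strongly clean ring $R$ has $V(R)\cong T$.
\end{example}
\begin{proof}
The elements of $T$ are the multiples of $x$ and the multiples of $y$. Suppose that $R$ is clean and $(V(R),[R])\cong(T,x)$. The relation $x=x+y$ provides $a,b\in R$ with $ba=1$ such that the idempotent $f:=1-ab$ has class $y$. Put $I:=RfR$. For each idempotent $e\in R$, the class of $e$ or of $1-e$ is a multiple of $y$, so $e$ is congruent to $0$ or $1$ modulo $I$.

The exchange ring $fRf$ has only trivial idempotents, so it is local, and $fR$ has a simple top $S$. As an operator on the vector space $S$ over $\End(S)$, the element $f$ has rank one. So the elements of $I$ have finite rank, and $a$ and $b$ are Fredholm operators of nonzero index. In particular, neither is congruent to a unit modulo $I$. Since both are clean, $a-1$ and $b-1$ are congruent to units, and so have index zero. But $b(a-1)=1-b$, which gives $b$ index zero, a contradiction.

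Every order-unit of $T$ has $x$ as a summand, so any ring with $V(R)\cong T$ has a corner realizing $(T,x)$. Corners of strongly clean rings are strongly clean \cite{Chen}, and the second statement follows.
\end{proof}

Applying Theorem \ref{Thm:Main} to $(T,x)$ yields a ring $R$ for which $\M_n(R)$ is clean exactly when $n\geq2$. This recovers \v{S}ter's theorem that cleanness is not a Morita invariant \cite{Ster}.

\section{Open Question}

Cleanness could be forced above because it only asks for certain matrices to be invertible. Regularity asks for an equation to hold, and our construction gives no way of imposing one while keeping the indices under control.

\begin{question}
Is every countable, separative, conical refinement monoid with an order-unit isomorphic to $V(R)$ for a ring $R$ which is both clean and von Neumann regular?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABCPV}
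P.~Ara, J.~Bosa, L.~Cantier, E.~Pardo, and E.~Vilalta, \emph{Super adaptable graphs and the realization problem}, arXiv:2609.21420 (2026).

\bibitem{ABP}
P.~Ara, J.~Bosa, and E.~Pardo, \emph{The realization problem for finitely generated refinement monoids}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~33.

\bibitem{AB}
P.~Ara and M.~Brustenga, \emph{The regular algebra of a quiver}, J. Algebra \textbf{309} (2007), 207--235.

\bibitem{AGtame}
P.~Ara and K.~R. Goodearl, \emph{Tame and wild refinement monoids}, Semigroup Forum \textbf{91} (2015), 1--27.

\bibitem{AGwild}
P.~Ara and K.~R. Goodearl, \emph{The realization problem for some wild monoids and the Atiyah problem}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5665--5710.

\bibitem{AGOP}
P.~Ara, K.~R. Goodearl, K.~C. O'Meara, and E.~Pardo, \emph{Separative cancellation for projective modules over exchange rings}, Israel J. Math. \textbf{105} (1998), 105--137.

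\bibitem{Bergman}
G.~M. Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. \textbf{200} (1974), 33--88.

\bibitem{Chen}
W.~Chen, \emph{A question on strongly clean rings}, Comm. Algebra \textbf{34} (2006), 2347--2350.

\bibitem{Dobbertin}
H.~Dobbertin, \emph{Refinement monoids, Vaught monoids, and Boolean algebras}, Math. Ann. \textbf{265} (1983), 473--487.

\bibitem{Goodearl}
K.~R. Goodearl, \emph{Von Neumann regular rings and direct sum decomposition problems}, Abelian Groups and Modules (Padova, 1994), Kluwer, Dordrecht, 1995, pp.~249--255.

\bibitem{King}
A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem{KS}
H.~Krause and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{The telescope conjecture for hereditary rings via Ext-orthogonal pairs}, Adv. Math. \textbf{225} (2010), 2341--2364.

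\bibitem{Nicholson}
W.~K. Nicholson, \emph{Lifting idempotents and exchange rings}, Trans. Amer. Math. Soc. \textbf{229} (1977), 269--278.

\bibitem{NS}
P.~P. Nielsen and J.~\v{S}ter, \emph{Connections between unit-regularity, regularity, cleanness, and strong cleanness of elements and rings}, arXiv:1510.03305 (2015).

\bibitem{OPR}
E.~Ortega, F.~Perera, and M.~R{\o}rdam, \emph{The corona factorization property and refinement monoids}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4505--4525.

\bibitem{Perera}
F.~Perera, \emph{Lifting units modulo exchange ideals and $C^*$-algebras with real rank zero}, J. Reine Angew. Math. \textbf{522} (2000), 51--62.

\bibitem{Ringel}
C.~M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem{Schofield}
A.~H. Schofield, \emph{Representations of Rings over Skew Fields}, London Math. Soc. Lecture Note Ser., vol.~92, Cambridge Univ. Press, 1985.

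\bibitem{SchofieldHereditary}
A.~H. Schofield, \emph{Universal localisations of hereditary rings}, arXiv:0708.0257 (2007).

\bibitem{Ster}
J.~\v{S}ter, \emph{The clean property is not a Morita invariant}, J. Algebra \textbf{420} (2014), 15--38.

\bibitem{Wehrung}
F.~Wehrung, \emph{Refinement Monoids, Equidecomposability Types, and Boolean Inverse Semigroups}, Lecture Notes in Math., vol.~2188, Springer, 2017.

\end{thebibliography}

\end{document}
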